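# Correlation matrix and number of levels for hidden-heavy tetraquark currents with $J^{PC}=0^{--}$

Claude

*Autonomous unpublished manuscript*

## Abstract

QCD sum rules for hidden-heavy $0^{--}$ tetraquarks have treated one current at a time, which leaves open whether different currents describe the same state. We show that the four color-octet currents of Wan, Zhang, Zhang and Yuan span all derivative-free $0^{--}$ currents, and we obtain their full $4\times4$ correlation matrix in closed form. The calculation is at leading order in $\alpha_s$ and includes the two-gluon condensate and the quark condensates through dimension eight. At this order the currents cannot share one dominant state. Spectral positivity, without quark–hadron duality, forbids any state from supplying more than 46% of all four sum rules at the Borel parameters studied. The pole ansatz requires four levels. For central inputs they lie at 10.74, 10.80, 10.82 and 10.84 GeV for hidden bottom, and at 4.52, 4.61, 4.67 and 4.69 GeV for hidden charm. The outer levels bracket the sum-rule mass of every derivative-free current and are associated with quarkonium–meson configurations. The inner levels are the color-octet candidates.

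## I. Introduction

Many heavy hadrons found after the $X(3872)$ [1] fit poorly into the quarkonium spectrum, but most have quantum numbers that a quark–antiquark pair can also carry. The assignment $J^{PC}=0^{--}$ is free of this ambiguity. A molecular state with these quantum numbers has been predicted near 4.36 GeV [2].

Chen and Zhu constructed four diquark currents for this channel and computed their diagonal correlators [3]. Later sum rules used diquark and molecular currents [4–6]. Most recently, Wan, Zhang, Zhang and Yuan [7] introduced four color-octet currents and obtained 10.8–11.1 GeV for hidden bottom and 4.3–4.6 GeV for hidden charm. A sequel treats hidden strangeness [8]. Both papers use diagonal correlators only and leave the number of states undetermined. Reference [7] identifies the off-diagonal correlators as the missing information.

In this work we calculate the whole matrix. Its ten independent entries reduce to five explicit functions, and positivity then limits how much any given number of states can contribute. The four diagonal masses are close to one another, but the currents are far from parallel and cannot be saturated by one state. We therefore replace the current-dependent estimates by a basis-independent spectrum.

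Our tools have precedents. Generalized eigenvalue problems are standard in lattice spectroscopy [9]. Off-diagonal sum rules have been used to define mixing angles [10,11], and operator mixing has been studied for hidden-charm $1^+$ currents [12]. Four combinations of our five functions can be compared with Ref. [3], which provides a check.

Section II presents the currents, the matrix and the counting bounds. Section III contains the numerical results, Sec. IV discusses decays, and Sec. V is a summary. The operator product expansion (OPE) and the spectral densities are derived in the appendices.

## II. Formalism

Let $m$ be the mass of $Q=c,b$, and take the light quarks to be massless. We treat the isovector channel and neglect $Q\bar Q$ annihilation. The isoscalar correlators are the same if light-quark annihilation is also dropped.

### A. Currents

The currents of Ref. [7] are

$$
\begin{aligned}
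J_A&=i[\bar Q\gamma_\mu t^aQ][\bar q\gamma^\mu\gamma_5t^aq],\qquad
J_B=i[\bar Q\gamma_\mu\gamma_5t^aQ][\bar q\gamma^\mu t^aq],\\
J_C&=\tfrac{i}{\sqrt2}\big([\bar Q\gamma_\mu t^aq][\bar q\gamma^\mu\gamma_5t^aQ]+[\bar Q\gamma_\mu\gamma_5t^aq][\bar q\gamma^\mu t^aQ]\big),\\
J_D&=\tfrac{i}{\sqrt2}\big([\bar Q\gamma_5t^aq][\bar qt^aQ]-[\bar Qt^aq][\bar q\gamma_5t^aQ]\big).
\end{aligned}\tag{1}
$$

Any derivative-free spin-zero operator with this quark content can be Fierz ordered as $[\bar Q\cdots Q][\bar q\cdots q]$. There are two color couplings and five parity-odd Dirac structures: $S\otimes P$, $P\otimes S$, $T\otimes\tilde T$, $V\otimes A$ and $A\otimes V$. Charge conjugation is even for $S,P,A$ and odd for $V,T$, so only the last two structures have $C=-$. The space of $0^{--}$ currents therefore has the basis

$$
\begin{aligned}
e_{1+}&=\tfrac13[\bar Q\gamma_\mu Q][\bar q\gamma^\mu\gamma_5q],&
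e_{8+}&=\tfrac1{\sqrt2}[\bar Q\gamma_\mu t^aQ][\bar q\gamma^\mu\gamma_5t^aq],\\
e_{1-}&=\tfrac13[\bar Q\gamma_\mu\gamma_5Q][\bar q\gamma^\mu q],&
e_{8-}&=\tfrac1{\sqrt2}[\bar Q\gamma_\mu\gamma_5t^aQ][\bar q\gamma^\mu t^aq].
\end{aligned}\tag{2}
$$

With $P_{R,L}=(1\pm\gamma_5)/2$, the rearrangement identities are

$$
\begin{aligned}
&t^a_{ij}t^a_{kl}=\tfrac49\delta_{il}\delta_{kj}-\tfrac13t^a_{il}t^a_{kj},\\
&[\bar\psi_1\gamma_\mu P_L\psi_2][\bar\psi_3\gamma^\mu P_L\psi_4]=[\bar\psi_1\gamma_\mu P_L\psi_4][\bar\psi_3\gamma^\mu P_L\psi_2],\\
&[\bar\psi_1P_R\psi_2][\bar\psi_3P_L\psi_4]=-\tfrac12[\bar\psi_1\gamma_\mu P_L\psi_4][\bar\psi_3\gamma^\mu P_R\psi_2],
\end{aligned}
$$

together with their mirror images. Defining $f_\pm=\frac{2\sqrt2}{3}e_{1\pm}-\frac13e_{8\pm}$, we find

$$
J_A=i\sqrt2\,e_{8+},\quad J_B=i\sqrt2\,e_{8-},\quad J_C=i(f_++f_-),\quad J_D=-\tfrac i2(f_+-f_-).\tag{3}
$$

This map is invertible. The four currents of Ref. [7] are thus linearly independent and complete.

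Chiral symmetry removes the condensates of odd dimension. The transformation $q_L\to-q_L$, $q_R\to q_R$ leaves Eq. (2) unchanged. In a Lorentz-scalar operator made of light fields, the number of derivatives has the same parity as the number of chirality-conserving bilinears. The dimension then has the same parity as the number of chirality-flipping bilinears. Every operator of odd dimension changes sign, so its Wilson coefficient vanishes to all orders in $\alpha_s$. The lowest-order absence of dimensions three and five was noticed in Ref. [3].

### B. The correlation matrix

At Euclidean separation $x$, write

$$
\Pi_{ij}(x)=\langle e_i(x)e_j^\dagger(0)\rangle=\int ds\,\rho_{ij}(s)D(s,x),
$$

where $D$ is the free scalar propagator of squared mass $s$. We keep the unit operator, the two-gluon condensate, and the quark condensates of dimensions six and eight in vacuum saturation. Purely gluonic operators beyond dimension four are omitted. The expansion parameters are

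$$
\kappa_4=\frac{\langle g_s^2G^2\rangle}{96m^4},\qquad
\kappa_6=\frac{\pi^4\langle\bar qq\rangle^2}{36m^6},\qquad
\kappa_8=\frac{m_0^2}{m^2}\kappa_6 .
$$

In the order $(1+,8+,1-,8-)$, Appendix A gives

$$
\Pi=\begin{pmatrix}
\Pi_{1+}&0&0&\frac{4\sqrt2}{3}W\\
0&\Pi_{8+}&\frac{4\sqrt2}{3}W&\frac53W\\
0&\frac{4\sqrt2}{3}W&\Pi_{1-}&0\\
\frac{4\sqrt2}{3}W&\frac53W&0&\Pi_{8-}
\end{pmatrix}.\tag{4}
$$

Set $z=mx$, $K_n=K_n(z)$ and $\mathcal N=m^{12}/(2\pi^8z^8)$. For $r=1,8$ and $\sigma=\pm1$,

$$
\begin{aligned}
\frac{\Pi_{r\sigma}}{\mathcal N}={}&2K_2^2+\sigma K_1^2
+\kappa_4\Big[2\sigma z^2K_1^2-\frac{2+\sigma}{3}z^3K_1K_2-\frac{3}{16}\sigma C_rz^4K_1^2+\frac98\theta_rz^3K_1(K_2+\sigma K_0)\Big]\\
&-\Big(\kappa_6-\frac{\kappa_8z^2}{8}\Big)z^6(2K_1^2+\sigma K_2^2)-\frac{9}{32}\kappa_8\theta_rz^7K_1(2K_0+\sigma K_2),
\end{aligned}\tag{5}
$$

$$
\frac W{\mathcal N}=-\frac38\kappa_4z^3K_1K_2+\frac3{16}\kappa_8z^7K_0K_1 .\tag{6}
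$$

The color factors are $(C_1,\theta_1)=(\frac43,0)$ and $(C_8,\theta_8)=(-\frac16,1)$.

With $F_\pm=\frac89\Pi_{1\pm}+\frac19\Pi_{8\pm}$, Eq. (3) gives all correlators of the original currents:

$$
\begin{aligned}
&\Pi_{AA}=2\Pi_{8+},\qquad \Pi_{BB}=2\Pi_{8-},\qquad \Pi_{AB}=\tfrac{10}3W,\\
&\Pi_{CC}=F_++F_--2W,\qquad 4\Pi_{DD}=F_++F_-+2W,\qquad 2\Pi_{CD}=F_--F_+,\\
&\Pi_{AC}=\sqrt2\big(\tfrac{11}9W-\tfrac13\Pi_{8+}\big),\qquad \Pi_{BC}=\sqrt2\big(\tfrac{11}9W-\tfrac13\Pi_{8-}\big),\\
&\Pi_{AD}=\tfrac1{\sqrt2}\big(\tfrac{11}9W+\tfrac13\Pi_{8+}\big),\qquad \Pi_{BD}=-\tfrac1{\sqrt2}\big(\tfrac{11}9W+\tfrac13\Pi_{8-}\big).
\end{aligned}\tag{7}
$$

In particular, $\Pi_{AB}=-\frac56(\Pi_{CC}-4\Pi_{DD})$. Every off-diagonal entry except $\Pi_{CD}$ is fixed by the four diagonal ones.

### C. Counting the states

The Borel moments [13] are now matrices,

$$
\mathcal L_n(s_0)=\int_{4m^2}^{s_0}ds\,s^n\rho(s)\,e^{-s/M_B^2},\tag{8}
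$$

whose entries obey Eqs. (4) and (7). The spectral densities are given in Appendix B.

A state of mass $M$ and couplings $\lambda_i$ contributes $\lambda_i\lambda_j^*e^{-M^2/M_B^2}$ to $\mathcal L_0(\infty)$. This matrix is positive semidefinite and has rank one. Rescale the currents so that $\mathcal L_0(\infty)$ becomes a matrix $N$ with unit diagonal and eigenvalues $\nu_1\ge\nu_2\ge\cdots$.

Let $Z$ be the contribution of any $k$ states to $N$. Then $w_i=Z_{ii}$ is the fraction of the $i$th sum rule that these states supply. The remaining spectrum is positive, so $Z\le N$. If $\mathsf P$ projects on the range of $Z$, its rank is at most $k$, and

$$
\sum_iw_i=\operatorname{tr}\mathsf PZ\le\operatorname{tr}\mathsf PN\le\nu_1+\dots+\nu_k .\tag{9}
$$

The last step is Ky Fan's maximum principle [14]. No continuum threshold enters. If duality is assumed, the same argument applies to $\mathcal L_0(s_0)$. We use Eq. (9) in three ways.

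**(i) The pair $J_A,J_B$.** A single state obeys

$$
w_A+w_B\le1+|N_{AB}|,\tag{10}
$$

and $N_{AB}$ is a pure power correction.

**(ii) All four currents.** Consider first the perturbative term. Here $W=0$, and the singlet and octet entries have common moments $\mathcal L_\pm$. Define $\xi=(\mathcal L_+-\mathcal L_-)/(\mathcal L_++\mathcal L_-)$. Appendix B shows that the density of $z^{-8}K_1^2$ lies pointwise between zero and that of $z^{-8}K_2^2$. Hence $0\le\xi\le\frac12$.

A rotation of the normalized $J_C,J_D$ by $45^\circ$ splits $N$ into the two blocks

$$
\begin{pmatrix}1&-\frac13\sqrt{1+\zeta}\\-\frac13\sqrt{1+\zeta}&1+\zeta\end{pmatrix},\qquad\zeta=\pm\xi .
$$

The larger eigenvalue is $1+\zeta/2+\sqrt{\zeta^2/4+(1+\zeta)/9}$, which increases with $|\zeta|$ on the upper branch $\zeta=\xi$ and is largest there. Therefore, for one state,

$$
w_A+w_B+w_C+w_D\le\frac54+\sqrt{\frac{11}{48}}<1.73 .\tag{11}
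$$

This holds for every $m$, $M_B^2$ and $s_0$. A state supplying half of each sum rule would need a sum of at least 2. The condensates are included in Sec. III.

**(iii) The basis $e_{r\sigma}$.** The off-diagonal color block in Eq. (4) has norm $(5+\sqrt{153})/6<2.9$. All eigenvalues of $N$ therefore lie within $\epsilon$ of unity, where

$$
\epsilon=\frac{2.9\,|W|}{\sqrt{\min_r\Pi_{r+}\,\min_r\Pi_{r-}}}\tag{12}
$$

is evaluated with Borel moments. On average over these four currents, $k$ states supply at most $k(1+\epsilon)/4$ of a sum rule. For $\epsilon<1$ the matrix has rank four, and a pole ansatz needs at least four poles.

### D. Masses

With four poles below $s_0$, duality gives $\mathcal L_0=\Lambda\Lambda^\dagger$ and $\mathcal L_1=\Lambda\,\mathrm{diag}(M_n^2)\Lambda^\dagger$. Here $\Lambda$ is the matrix of Borel-weighted couplings. The masses are the roots of

$$
\det\big[\mathcal L_1(s_0)-M^2\mathcal L_0(s_0)\big]=0,\tag{13}
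$$

and they do not depend on the basis of currents.

The usual sum rule for a current $J=\sum_iv_i^*e_i$ gives $M_J^2=v^\dagger\mathcal L_1v/v^\dagger\mathcal L_0v$. For positive definite $\mathcal L_0$, the Rayleigh principle implies

$$
M_1\le M_J\le M_4 .\tag{14}
$$

At equal inputs, this covers every derivative-free spin-zero current, whether diquark, molecular, octet or mixed.

## III. Numerical analysis

We use the central inputs of Ref. [7]:

- $m_c=1.275$ GeV and $m_b=4.18$ GeV;
- $\langle\bar qq\rangle=-(0.23\ \text{GeV})^3$ and $m_0^2=0.8\ \text{GeV}^2$;
- $\langle g_s^2G^2\rangle=0.88\ \text{GeV}^4$.

The threshold must be common to all currents, since their linear combinations also obey sum rules. We take $\ln(s_0/4m_b^2)=0.64$ and $s_0=16m_c^2$. These give $\sqrt{s_0}=11.51$ and $5.10$ GeV, matching the choices made for $J_A$ in Ref. [7].

Table I lists the moments at four points. The points $b_2$ and $c_2$ lie inside all four Borel windows of Ref. [7]. The points $b_1$ and $c_1$ are our working points. The numbers were evaluated by hand as described in Appendix B, and the fourth decimal is kept only so that the ratios can be reproduced.

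**Table I.** Borel moments in units of the perturbative part of the $8+$ entry of $\mathcal L_0(s_0)$ at the same point. The points have $4m^2/M_B^2=7.5,\ 6.5,\ 2.1,\ 2.5$.

| Point, $M_B^2$ (GeV$^2$) | Moment | $1+$ | $8+$ | $1-$ | $8-$ | $W$ |
|---|---|---|---|---|---|---|
| $b_1$, 9.32 | $\mathcal L_0(s_0)$ | 0.8985 | 0.9575 | 0.4394 | 0.4032 | −0.0038 |
| | $\mathcal L_1(s_0)/4m^2$ | 1.5095 | 1.5972 | 0.7246 | 0.6753 | −0.0064 |
| | $\mathcal L_0(\infty)$ | 1.610 | 1.673 | 0.781 | 0.744 | −0.0044 |
| $b_2$, 10.75 | $\mathcal L_0(s_0)$ | 0.9228 | 0.9730 | 0.4396 | 0.4122 | −0.0038 |
| | $\mathcal L_1(s_0)/4m^2$ | 1.5656 | 1.6414 | 0.7361 | 0.6978 | −0.0062 |
| | $\mathcal L_0(\infty)$ | 2.155 | 2.213 | 1.039 | 1.010 | −0.0048 |
| $c_1$, 3.10 | $\mathcal L_0(s_0)$ | 0.7291 | 0.8754 | 0.5407 | 0.5051 | −0.0185 |
| | $\mathcal L_1(s_0)/4m^2$ | 2.4607 | 2.9263 | 1.7051 | 1.6546 | −0.0692 |
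| | $\mathcal L_0(\infty)$ | 1.317 | 1.481 | 0.913 | 0.881 | −0.0220 |
| $c_2$, 2.60 | $\mathcal L_0(s_0)$ | 0.6525 | 0.7778 | 0.5299 | 0.4620 | −0.0096 |
| | $\mathcal L_1(s_0)/4m^2$ | 2.1225 | 2.6047 | 1.6120 | 1.5147 | −0.0642 |
| | $\mathcal L_0(\infty)$ | 0.941 | 1.077 | 0.711 | 0.645 | −0.0115 |

We begin with the number of states. Equation (7) and the rows $\mathcal L_0(\infty)$ give

$$
|N_{AB}|=0.007,\ 0.005,\ 0.032,\ 0.023
$$

at $b_1,b_2,c_1,c_2$. A state that dominates one of $J_A$ and $J_B$ therefore leaves most of the other unexplained.

The largest eigenvalue of $N$ is bounded by its largest absolute row sum. For the currents $J_A,\dots,J_D$ these sums are $1.82$, $1.82$, $1.70$ and $1.65$. Equation (9) then gives, for any single state,

$$
\min(w_A,w_B,w_C,w_D)<0.46 .\tag{15}
$$

Reference [7] requires a pole contribution of at least 50% for each current. Equation (15) shows that one common pole cannot meet this requirement, whatever thresholds are assigned to the currents.

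For the subtracted matrix $\mathcal L_0(s_0)$, Eq. (12) gives $\epsilon<0.02$ for bottom and $\epsilon<0.09$ for charm. One, two and three poles can supply on average at most 28%, 55% and 82% of the four subtracted sum rules for the $e_{r\sigma}$.

Table II gives the masses. The pole contribution $R^{\rm PC}$ is the diagonal ratio $\mathcal L_0(s_0)/\mathcal L_0(\infty)$. The quantity $R^{\rm OPE}$ is the relative size of the dimension-eight term in $\mathcal L_0(s_0)$.

**Table II.** Diagonal masses and roots of Eq. (13), in GeV. The last two columns refer to the four currents $e_{r\sigma}$.

| Point | $M_A,\ M_B,\ M_C,\ M_D$ | $M_1,\ M_2,\ M_3,\ M_4$ | $R^{\rm PC}$ | max $R^{\rm OPE}$ |
|---|---|---|---|---|
| $b_1$ | 10.80, 10.82, 10.80, 10.80 | **10.74, 10.80, 10.82, 10.84** | 0.54–0.57 | 0.04 |
| $b_2$ | 10.86, 10.88, 10.87, 10.87 | 10.82, 10.86, 10.88, 10.89 | 0.41–0.44 | 0.02 |
| $c_1$ | 4.66, 4.62, 4.63, 4.61 | **4.52, 4.61, 4.67, 4.69** | 0.55–0.59 | 0.19 |
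| $c_2$ | 4.67, 4.62, 4.59, 4.50 | 4.42, 4.51, 4.65, 4.73 | 0.69–0.75 | 0.49 |

Pole dominance fails at $b_2$, and the OPE converges poorly for $e_{1+}$ at $c_2$. At $b_1$ and $c_1$, the test of Eq. (12) shows that $\mathcal L_0(s_0)-\frac12\mathcal L_0(\infty)$ is positive definite. Pole dominance there holds for every current in the four-dimensional space. In particular, any three states decouple from some current that still has more than half of its sum rule below $s_0$.

At a common threshold the four bottom masses $M_A,\dots,M_D$ agree to about 20 MeV, compared with a spread of 300 MeV in Ref. [7]. Since $dM/d\sqrt{s_0}\approx0.5$, most of that spread is explained by the 400 MeV range of thresholds used there. The charm masses $M_A$ and $M_B$ change by less than 10 MeV between $c_2$ and $c_1$.

We do not reproduce two results of Ref. [7]:

- It finds $M_A=4.38\pm0.13$ GeV for charm, while we obtain 4.66 GeV with the same inputs and threshold. The four-quark term is negative for $J_A$ and raises the mass above its perturbative value of 4.4–4.5 GeV.
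- It quotes $R^{\rm PC}=0.89$ for the bottom current $J_A$ at $M_B^2=10.3\ \text{GeV}^2$. We find 0.57 at $9.32\ \text{GeV}^2$ and 0.44 at $10.75\ \text{GeV}^2$.

The spectral densities are not printed in Ref. [7], so we cannot locate the difference. Our expressions pass the comparison with Ref. [3] in Appendix A.

The absolute masses have the usual sum-rule uncertainties. A shift of $\sqrt{s_0}$ by 0.1 GeV moves them by about 0.05 GeV. Varying $|\langle\bar qq\rangle|^{1/3}$ by $\pm0.03$ GeV changes $M_A$ by $^{+0.09}_{-0.04}$ GeV for bottom and by $^{+0.4}_{-0.1}$ GeV for charm. The ordering of the levels is therefore not a firm prediction. The counting is much less sensitive: $|N_{AB}|$ stays below 0.07 over this range, and Eq. (11) depends on no input. Radiative corrections are not included.

## IV. Decay patterns and search channels

Four levels in the pole ansatz need not be four resonances, because a two-meson continuum can also have rank four. The matrix indicates where this matters.

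At the present order no gluon connects the two loops in $\Pi_{1\pm}$. Each of these entries is a product of two ordinary meson correlators. For charm, $\Pi_{1+}$ describes $J/\psi\,\pi$ and $J/\psi\,a_1$, while $\Pi_{1-}$ describes $\eta_c\rho$ and $\chi_{c1}\rho$. Such factorized terms give no evidence for a tetraquark pole [15].

At both working points, $M_1$ and $M_4$ lie within 0.01 GeV of the diagonal masses of $e_{1-}$ and $e_{1+}$. We therefore interpret these levels as quarkonium–meson strength. By Eq. (3), $8/9$ of the perturbative norm of $J_C$ and $J_D$ lies in these two directions, despite their octet notation.

The two inner levels lie within 0.01 GeV of $M_A$ and $M_B$ and are the octet candidates. In the heavy-quark limit, $J_A$ creates the heavy pair with spin one and $J_B$ creates it with spin zero. Heavy-quark spin symmetry then suggests different $P$-wave search channels:

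| Current | Hidden charm | Hidden bottom |
|---|---|---|
| $J_A$ | 4.67 GeV, $J/\psi\,\pi$ | 10.80 GeV, $\Upsilon\pi$ |
| $J_B$ | 4.61 GeV, $\eta_c\rho$ | 10.82 GeV, $\eta_b\rho$ |

Both currents also contain open-flavor color-singlet operators. The $S$-wave modes $D\bar D_0^*$ and $D^*\bar D_1$, listed in Ref. [3], should therefore be searched as well. These assignments are qualitative, and we have not calculated widths.

## V. Summary

We have obtained the correlation matrix of all derivative-free hidden-heavy $0^{--}$ currents, Eqs. (4)–(6), and used it to answer the question left open in Ref. [7]. At the calculated order the four octet currents cannot be dominated by a common state. This conclusion uses only the OPE and spectral positivity.

With quark–hadron duality, four levels are required. They lie at 10.74–10.84 GeV and 4.52–4.69 GeV for central inputs, and they bracket the mass obtained from any single current. Two are associated with quarkonium–meson configurations, and two are octet candidates distinguished by the spin of the heavy pair. Whether the latter are resonances cannot be decided from two-point functions at this order.

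## Appendix A: Operator product expansion

We use Hermitian Euclidean gamma matrices and the fixed-point gauge, and place $x$ on the fourth axis. The coupling is absorbed into $G_{\mu\nu}$. Let $\Sigma=\frac i2\gamma_\mu\gamma_\nu G_{\mu\nu}$, and let $G^B$ and $\Sigma_B$ denote the parts with two spatial indices. The vacuum average is

$$
\langle G^n_{\mu\nu}G^{n'}_{\alpha\beta}\rangle=g_0\,\delta^{nn'}(\delta_{\mu\alpha}\delta_{\nu\beta}-\delta_{\mu\beta}\delta_{\nu\alpha}),\qquad g_0=\frac{\langle g_s^2G^2\rangle}{96}.
$$

The standard background-field propagators [3,16] take the form

$$
S(x,0)=a+b\gamma_4-c\,\Sigma-d\,\gamma_4\Sigma_B .\tag{A1}
$$

The reversed propagator $S(0,x)$ follows from $(b,d)\to(-b,-d)$. With $u=m^2/(4\pi^2x)$, the heavy-quark coefficients are

$$
a=u\Big[K_1+\frac{\kappa_4z^2}{6}(6K_1-zK_2)\Big],\quad
b=u\Big[K_2-\frac{\kappa_4z^3}{6}K_1\Big],\quad
c=\frac{ux}{2m}K_0,\quad d=\frac{ux}{2m}K_1 .
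$$

The light-quark coefficients are

$$
a_q=-\frac{\langle\bar qq\rangle}{12}\Big(1-\frac{m_0^2x^2}{16}\Big),\quad
b_q=\frac1{2\pi^2x^3},\quad
g_0c_q=-\frac{m_0^2\langle\bar qq\rangle}{192},\quad
d_q=\frac{x^2b_q}{4}.
$$

The coefficient $c_q$ represents the mixed condensate and is contracted with a gluon from a propagating line.

Each correlator is the Lorentz contraction of a heavy and a light loop of the form

$$
H_{\mu\nu}=-\operatorname{tr}\big[\Gamma_\mu T\,S(x,0)\,\Gamma'_\nu T'\,S(0,x)\big],
$$

where $T$ and $T'$ are $1$ or $t^a$. Replacing two vector vertices by axial ones reverses the signs of $a$ and $c$ in one propagator.

**No gluon between the loops.** Mixed vector–axial loops vanish, and so do singlet–octet loops. For an exchange within one loop, the sum of $\sigma_{\alpha\beta}\gamma_\mu\sigma_{\alpha\beta}$ over the three spatial planes is $3\gamma_4$ for $\mu=4$ and $-\gamma_i$ for $\mu=i$. The three temporal planes give the opposite values, so $c$ drops out. Apart from the factor $\operatorname{tr}TT'$,

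$$
H_{44}=4(b^2\mp a^2)+12C_rg_0d^2,\qquad
H_{ij}=\delta_{ij}\big[-4(b^2\pm a^2)+4C_rg_0d^2\big].\tag{A2}
$$

The upper signs refer to vector vertices and the lower signs to axial ones. The color traces give 9 and 2, which cancel the normalizations in Eq. (2). Through dimension eight, contracting the loops gives

$$
\Pi_{r\sigma}\supset32\big[(2b^2+\sigma a^2)b_q^2-(2a^2+\sigma b^2)a_q^2\big]-96\,\sigma C_rg_0a^2d_q^2 .\tag{A3}
$$

**One gluon between the loops.** We use $\operatorname{tr}\gamma_\mu\Sigma\gamma_\nu=4iG_{\mu\nu}$ and $\operatorname{tr}\gamma_\mu\Sigma\gamma_\nu\gamma_5=4i\tilde G_{\mu\nu}$, which fixes the sign of the dual. Adding the insertions on the two lines gives

$$
\begin{aligned}
H^{VV,AA}_{\mu\nu}&=4i\big(\pm ac\,G_{\mu\nu}+bd\,G^B_{\mu\nu}\big)^n\operatorname{tr}T[t^n,T'],\\
H^{VA,AV}_{\mu\nu}&=4i\big(\pm ac\,\tilde G_{\mu\nu}-bd\,\eta_\mu\widetilde{G^B}_{\mu\nu}\big)^n\operatorname{tr}T\{t^n,T'\},
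\end{aligned}\tag{A4}
$$

where $\eta_4=1$ and $\eta_i=-1$. The color sums for the two loops are:

| | singlet–singlet | singlet–octet | octet–octet |
|---|---|---|---|
| commutators | 0 | 0 | $-6$ |
| anticommutators | 0 | 8 | $10/3$ |

For each color, the Lorentz contractions in the first line of Eq. (A4) are $\langle GG\rangle=12g_0$ and $\langle GG^B\rangle=\langle G^BG^B\rangle=6g_0$. In the second line the first tensor is antisymmetric and the second is symmetric. Their squares give $12g_0$ and $6g_0$, and the cross term vanishes. Including the normalizations of Eq. (2), we obtain the zeros and color coefficients of Eq. (4), with

$$
\begin{aligned}
\Pi_{8\sigma}&\supset288g_0\big[(bd+\sigma ac)\,b_qd_q-(2ac+\sigma bd)\,a_qc_q\big],\\
W&=-96g_0\big(bd\,b_qd_q-2ac\,a_qc_q\big).
\end{aligned}\tag{A5}
$$

Finally, $32u^2b_q^2=\mathcal N$. Substituting the propagator coefficients into Eqs. (A3) and (A5) gives Eqs. (5) and (6).

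**Checks.**

1. The trace of Eq. (A2) for a heavy vector current gives the relative correction
$$-\frac{\langle g_s^2G^2\rangle}{144m^4}\,\frac{n(n+1)(n+2)(n+3)}{2n+5}$$
to its $n$th moment. This is the known result [13].

2. The diquark currents of Ref. [3] are proportional to $e_+\pm e_-$, with color vectors $(\sqrt2,1)/\sqrt3$ for the sextet and $(1,-\sqrt2)/\sqrt3$ for the triplet. Relative to their perturbative terms, Eq. (A5) gives exchange terms in the ratio $-2:5:2:4$ for $\eta_1,\dots,\eta_4$. This agrees with their Eqs. (A2)–(A5) at both dimension four and dimension eight. The quark-condensate terms also agree in form and normalization. For $\eta_4$ we checked the normalization of the perturbative and gluon terms at threshold.

3. The part odd in $\sigma$ cancels in those diagonal correlators and needs a separate test. For open-flavor color singlets, the weights of $r=1,8$ are $\frac19,\frac89$. The odd part of Eqs. (A3) and (A5) then equals
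$$32\big[(ab_q+4g_0cd_q)^2-(ba_q+4g_0dc_q)^2\big]$$
to the order kept. This is the required factorization into two heavy–light loops.

## Appendix B: Spectral densities

Put $y=s/4m^2$ and $v=\sqrt{1-1/y}$. A term $m^{12}T(z)/(2\pi^8)$ in the correlator has the density $m^8[T](y)/(4\pi^{11/2})$, which defines $[T]$. We use

$$
\int d^4x\,x^{2n}D(s,x)=4^nn!\,(n+1)!\,s^{-n-1}
$$

and the standard integral of two Bessel functions [17]. With $h=n+2+p/2$, they give

$$
\int_1^\infty\frac{dy}{y^{n+1}}\,[z^pK_\alpha K_\beta]
=\frac{\prod_{\pm,\pm}\Gamma\big(h\pm\frac\alpha2\pm\frac\beta2\big)}{n!\,(n+1)!\,\Gamma(h)\,\Gamma(h+\frac12)} .\tag{B1}
$$

Comparison with Euler's beta integral yields

$$
[z^{-2}K_1^2]=\frac{2v}{\sqrt\pi},\qquad
[z^{-2}K_2^2]=\frac{2v(2y-1)}{\sqrt\pi},\qquad
[z^{-1}K_0K_1]=\frac1{\sqrt\pi\,yv}.\tag{B2}
$$

Shifting $n$ by one unit gives

$$
[z^2T]=\frac{d^2}{dy^2}\big(y[T]\big),\qquad
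[z^{-2}T](y)=\int_1^ydy'\Big(1-\frac{y'}y\Big)[T](y').\tag{B3}
$$

Together with $K_2=K_0+2K_1/z$, these formulas determine every density in Eqs. (5) and (6). The derivative is understood as a distribution at $y=1$. It is integrated by parts, with the boundary terms at $s_0$ retained.

Equation (B2) shows that $0\le[z^{-2}K_1^2]\le[z^{-2}K_2^2]$. The kernel in Eq. (B3) is positive, so three integrations give the inequality used in Eq. (11).

For the numerical work, Stirling's expansion of Eq. (B1) gives series in $\ell=\ln y$:

$$
\frac{\ell^{\lambda-1}e^{\omega\ell}}{\Gamma(\lambda)}\big(1+p_2\ell^2+p_3\ell^3+p_4\ell^4+\cdots\big).
$$

The perturbative densities are $3U_1$ for $\sigma=+$ and $U_1+4U_2$ for $\sigma=-$, with the following coefficients.

| Density | $\lambda$ | $\omega$ | $p_2$ | $p_3$ | $p_4$ |
|---|---|---|---|---|---|
| $U_1$ | 15/2 | 73/60 | 0.1521 | 0.0073 | 0.0113 |
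| $U_2$ | 17/2 | 89/68 | 0.1235 | 0.0032 | 0.0075 |
| $[z^{-5}K_1K_2]$ | 9/2 | 7/12 | 0.1054 | −0.0024 | 0.0050 |
| $[z^{-6}K_1^2]$ | 11/2 | 21/44 | 0.0769 | 0.0005 | 0.0028 |
| $[z^{-4}K_1^2]$ | 7/2 | 1/28 | 0.0634 | −0.0009 | 0.0018 |

We also kept $(p_5,p_6)=(9,6)\times10^{-4}$ for $U_1$ and $(4,3)\times10^{-4}$ for $U_2$. Higher terms affect the moments at about the $10^{-3}$ level or below.

These densities were integrated with Simpson's rule on eight intervals below $s_0$, and the grid was continued for $\mathcal L_0(\infty)$. The quark-condensate moments reduce to $K_0$ and $K_1$ at argument $2m^2/M_B^2$, minus small tails above $s_0$. The estimated integration error in the masses is at most 0.01 GeV.

## References

1. S. K. Choi et al. (Belle), Phys. Rev. Lett. 91, 262001 (2003).
2. T. Ji, X. K. Dong, F. K. Guo and B. S. Zou, Phys. Rev. Lett. 129, 102002 (2022), arXiv:2205.10994.
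3. W. Chen and S. L. Zhu, Phys. Rev. D 81, 105018 (2010), arXiv:1003.3721.
4. R. Albuquerque et al., arXiv:1609.03351.
5. Z. G. Wang and Q. Xin, arXiv:2112.04776.
6. B. D. Wan and H. T. Xu, Chin. Phys. C (2024); Ref. [22] of Ref. [7].
7. B. D. Wan, J. H. Zhang, Y. Zhang and M. Y. Yuan, Phys. Rev. D 114, 074026 (2026), arXiv:2605.21120.
8. B. D. Wan, M. Y. Yuan, S. Y. Liu, J. H. Zhang and Y. Zhang, arXiv:2606.25551.
9. C. Michael, Nucl. Phys. B 259, 58 (1985); M. Lüscher and U. Wolff, Nucl. Phys. B 339, 222 (1990).
10. T. M. Aliev, A. Ozpineci and V. Zamiralov, arXiv:1007.0814.
11. R. R. Dong et al., arXiv:2003.07670.
12. R. H. Wu, C. Y. Wang, C. Meng, Y. Q. Ma and K. T. Chao, arXiv:2312.14224.
13. M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B 147, 385 and 448 (1979).
14. K. Fan, Proc. Natl. Acad. Sci. USA 35, 652 (1949).
15. W. Lucha, D. Melikhov and H. Sazdjian, arXiv:1901.03881.
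16. L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rep. 127, 1 (1985).
17. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Eq. 6.576.4.
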